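\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dip}{\upsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
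\DeclareMathOperator{\adj}{adj}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem for the Camassa--Holm pencil]{The inverse spectral problem for the Camassa--Holm pencil without growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quadratic operator pencils, singular Weyl--Titchmarsh theory, inverse spectral theory}
\subjclass[2020]{Primary 34A55, 34B07; Secondary 34B20, 37K15}

\begin{abstract}
We study the inverse problem on the line for the quadratic Sturm--Liouville pencil behind the conservative Camassa--Holm flow. We first prove a uniqueness theorem for singular Weyl--Titchmarsh data that puts no condition on either endpoint. When the spectrum at one endpoint is discrete, we then normalize the entire Weyl solution so that the spectral measure gives a bijection, and we determine its range. Eigenvalue growth, spectral type and the sign of the first coefficient are arbitrary.
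\end{abstract}

\maketitle

\section{Introduction}

Our aim is to recover the coefficients of the differential equation
\begin{align}\label{eqnDE}
 -f''+\frac14 f = z\,\omega f+z^2\dip f
\end{align}
on the real line from spectral data. Here $\omega$ is a real distribution in $H^{-1}_{\mathrm{loc}}(\R)$ and $\dip$ is a non-negative Borel measure. This equation is the isospectral problem for the conservative solutions \cite{BC} of the Camassa--Holm equation; see \cite{EK14,EK25}.

Eckhardt and Kostenko \cite{EK17} studied this problem for measures $\omega$, under the hypothesis that the spectrum at $+\infty$ is discrete. There is then a solution $\phi(z,x)$ that is small at $+\infty$ and entire in $z$, and with it a scalar spectral measure $\mu$. Their main result \cite[Theorem~6.4]{EK17} says that two problems with the same spectral measure coincide, provided that $\tilde\phi(\,\cdot\,,c)/\phi(\,\cdot\,,c)$ is of bounded type in the upper half-plane for some $c$. Like its predecessors \cite{E12,Ko75}, it rests on de Branges' ordering theorem \cite{dB}. Some proviso is needed, because $\phi$ may be multiplied by the exponential of a real entire function. This one, however, relates two problems to each other. It does not say which $\phi$ to choose for a single problem whose eigenvalues are too dense for $\phi$ to be of exponential type.

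The existence results that we know of restrict the growth as well. For \eqref{eqnDE}, exponential decay at one endpoint leads to Poisson integrable spectral measures \cite{E17,EK25}, and the coupling problem of \cite{E19} covers discrete spectra of trace class. For canonical systems, Langer and Woracek \cite{LW} reach all measures of power growth, which correspond to a proper subclass of the endpoints with Hilbert--Schmidt resolvent; see also \cite{Ko13} for Krein strings. They point out that for general Hilbert--Schmidt endpoints neither a canonical spectral measure nor an inverse theorem is available. Normalizations of $\phi$ for Sturm--Liouville operators with trace class or Schatten class resolvents are discussed in \cite{PS,FPS}.

We improve the theorem of Eckhardt and Kostenko in two directions. First, Theorem~\ref{thmU} drops the discreteness hypothesis altogether. It applies to arbitrary coefficients and to the singular Weyl--Titchmarsh matrix of an arbitrary entire fundamental system, and it replaces bounded type with weaker conditions. If the essential spectra at the two endpoints are non-empty and different, the matrix spectral measure already suffices.

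Second, under the discreteness hypothesis alone, we solve the inverse problem completely. We fix an entire weight $p$, which may grow as fast as we like along the real line. If $\psi$ is the Weyl solution at $-\infty$ with $W(\phi,\psi)=1$, we normalize $\phi$ by asking that
\[
 \frac{1}{z\,p(z)}\log\frac{\psi(z,0)}{\phi(z,0)}
\]
be a Herglotz--Nevanlinna function without linear term that is purely imaginary at $z=\I$. Theorem~\ref{thmB} shows that the resulting spectral measure determines $\omega$ and $\dip$. It also shows that a measure $\mu$ with $\mu(\{0\})=0$ occurs if and only if $L^2(\R;\mu)$ contains one of the canonical products attached to $p$. As $p$ varies, this covers every problem with discrete spectrum at $+\infty$ and every measure without mass at the origin. Without the discreteness hypothesis we prove uniqueness only.

Section~\ref{secSP} reduces the problem to function theory by means of the inverse theorem for strings in \cite{EK16}, and Section~\ref{secN} introduces the normalization. Section~\ref{secC} contains a comparison principle, which takes the place of de Branges' theorem. In Section~\ref{secI} it yields both uniqueness and the estimates needed for existence.

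Several ingredients have earlier sources. Forming an entire function from the Weyl solutions of two problems is the device of Bennewitz \cite{Be01}. Testing against a Herglotz--Nevanlinna function of prescribed sign is familiar from the Markov moment problem \cite{KN} and from injectivity proofs for real Abel maps. Entire matrices that intertwine two pairs of Weyl--Titchmarsh functions are the Toda maps of Remling \cite{Re19}, who described the polynomial ones in \cite{ReP}.

\subsection*{Notation}

We write $\C_+$ for the open upper half-plane and call a meromorphic function real if it is real on $\R$. Borel measures are finite on compact sets. If a zero-free function on $\C_+$ has a positive limit along $z=\I y$ as $y\downarrow0$, its logarithm is the branch with a real limit there. Every Herglotz--Nevanlinna function has the form
\begin{align}\label{eqnHN}
 F(z)=\alpha+\beta z+\int_\R K(t,z)\,d\rho(t),\qquad K(t,z)=\frac1{t-z}-\frac{t}{1+t^2},
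\end{align}
on $\C\setminus\R$. We call $\beta z$ its linear term and $\rho(\{t\})$ its mass at $t$. From the identity $(1+t^2)K(t,z)=z+(1+z^2)/(t-z)$ one obtains
\begin{align}\label{eqnHNest}
 F(z)=\beta z+o\biggl(\frac{|z|^2}{\im z}\biggr),\qquad \int_R^{2R}\!\!\int_0^\pi|F(r\E^{\I\vartheta})|\,d\vartheta\,dr=O(R^2)
\end{align}
as $|z|\to\infty$ and $R\to\infty$. Estimates like the first are always meant uniformly in $\C_+$.

An analytic function $Z$ on $\C_+$ is \emph{locally positive} at $t_0\in\R$ if, near $t_0$,
\[
 Z(z)=\int_\R\frac{d\rho(t)}{t-z}+A(z),
\]
where $\rho$ is a finite non-negative measure and $A$ is real and analytic near $t_0$. Then $\liminf_{z\to t_0}\im Z(z)\ge0$. Multiplication by a real analytic function preserves this form and multiplies $\rho$ locally by that function. If moreover $Z(t_0+\I y)/(\I y)\to\ell\in\R$, then monotone convergence applied to $\im Z(t_0+\I y)/y$ shows that $(t-t_0)^{-2}$ is integrable with respect to $\rho$. Expanding the kernel then gives
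\begin{align}\label{eqnDiv}
 \frac{Z(z)}{(z-t_0)^2}=\frac{\ell}{z-t_0}+\int_\R\frac{1}{t-z}\frac{d\rho(t)}{(t-t_0)^2}+A_1(z),
\end{align}
with $A_1$ real and analytic near $t_0$.

\section{The spectral problem on the whole line}\label{secSP}

\subsection{Weyl--Titchmarsh functions on the semi-axes}

Solutions of \eqref{eqnDE} are functions in $H^1_{\mathrm{loc}}(\R)$ that satisfy it as distributions. The substitution $s=2\tanh(x/2)$, $f(x)=\cosh(x/2)\hat f(s)$ identifies $H^1(\R)$ with $H_0^1(-2,2)$ and turns \eqref{eqnDE} into
\[
 -\hat f''=z\,\hat\omega\hat f+z^2\hat\dip\hat f .
\]
Here $\hat\omega$ runs through all real distributions in $H^{-1}_{\mathrm{loc}}(-2,2)$ and $\hat\dip$ through all non-negative Borel measures on $(-2,2)$. Cutting at $s=0$ and reflecting the left half gives two generalized indefinite strings of length two in the sense of \cite{EK16}, and any two such strings can be glued together. The cut is unique up to moving point masses at the origin from one string to the other. We fix a cut and write $f'(0)$ for the boundary derivative of the right string, so that $-f'(0)$ is that of the left one. Solutions are parametrized by $f(0)$ and $f'(0)$, and we set $W(f_1,f_2)=f_1(0)f_2'(0)-f_1'(0)f_2(0)$.

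We use the following results of \cite[Sections~3--6]{EK16}. For non-real $z$ there is, up to a factor, exactly one non-trivial solution $\psi_\pm(z,\cdot\,)$ that lies in $H^1$ and in $L^2(\dip)$ near $\pm\infty$. It is called the Weyl solution, and
\[
 m_\pm(z)=\pm\frac{\psi_\pm'(z,0)}{z\,\psi_\pm(z,0)}
\]
are the Weyl--Titchmarsh functions of the two strings. The map from strings to their Weyl--Titchmarsh functions is a bijection onto all Herglotz--Nevanlinna functions \cite[Theorem~6.1]{EK16}, and the mass at zero is the reciprocal of the length. Point masses $\alpha$ and $\beta$ added to the two coefficients at the origin add $\alpha+\beta z$ to this function. Marking the quantities of a second problem with a tilde, we thus have the following.

\begin{proposition}\label{propEK}
Any two Herglotz--Nevanlinna functions with mass $1/2$ at zero are the functions $m_\pm$ of some pair $(\omega,\dip)$ with some cut. If $\tilde m_+-m_+=m_--\tilde m_-$ and this function is affine, then $(\omega,\dip)=(\tilde\omega,\tilde\dip)$.
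\end{proposition}

Let $\Sigma_\pm$ be the set of real points near which $m_\pm$ is not meromorphic; this is the essential spectrum at $\pm\infty$. We also set
\begin{align}\label{eqnG}
 g(z)=\frac{\psi_+(z,0)\psi_-(z,0)}{W(\psi_+,\psi_-)},\qquad G(z)=zg(z)=-\frac{1}{m_+(z)+m_-(z)}.
\end{align}
Then $G$ is a Herglotz--Nevanlinna function and $g(\I y)\to1$ as $y\downarrow0$.

\subsection{Singular Weyl--Titchmarsh matrices}

An \emph{entire fundamental system} is a pair of solutions $\phi(z,\cdot\,)$, $\theta(z,\cdot\,)$ with $\phi(0,x)=\E^{-x/2}$ and $\theta(0,x)=\E^{x/2}$ such that
\[
 \sU(z)=\begin{pmatrix}\phi(z,0)&\theta(z,0)\\ \phi'(z,0)&\theta'(z,0)\end{pmatrix}
\]
is real entire with determinant one. Write $\psi_\pm=(\phi,\theta)a_\pm$ with column vectors $a_\pm(z)$, scaled so that $W(\psi_+,\psi_-)=\det(a_+,a_-)=1$. The \emph{singular Weyl--Titchmarsh matrix} is
\begin{align}\label{eqnMat}
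 \sM=a_+a_-^\top=g\;\sU^{-1}\begin{pmatrix}1\\ zm_+\end{pmatrix}\begin{pmatrix}1&-zm_-\end{pmatrix}(\sU^{-1})^\top .
\end{align}
It does not depend on the cut, and it carries the same information as the directions of $a_+$ and $a_-$. The functions $G$, $G(m_+-m_-)/2$ and $-Gm_+m_-$ are the entries of the classical Herglotz--Nevanlinna matrix of the problem. Near every real point, the entries of $z\sM(z)$ are therefore Cauchy integrals of real measures plus real analytic functions. Stieltjes inversion of $\sM(z)/z$ defines the \emph{matrix spectral measure} $\Omega$ on $\R\setminus\{0\}$.

\begin{lemma}\label{lemOmega}
If $\Sigma_+$ and $\Sigma_-$ are non-empty and different, then $\Omega=\tilde\Omega$ implies $\sM=\tilde\sM$.
\end{lemma}

\begin{proof}
The matrix $E=\tilde\sM-\sM$ is real meromorphic on $\C$. It is symmetric, because $\sM-\sM^\top$ and $\tilde\sM-\tilde\sM^\top$ both equal $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Since $a_-^\top Ja_+=-1$, we have
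\[
 0=\det(E+a_+a_-^\top)=a_-^\top(\adj E-J\det E)\,a_+ .
\]
If $E\not\equiv0$, this gives $(1,-zm_-)B\,(1,zm_+)^\top=0$ for a real meromorphic matrix $B\not\equiv0$. If $\det B\equiv0$, the relation factors and one of $m_\pm$ is meromorphic on $\C$. Otherwise each of $m_\pm$ is a fractional linear transform of the other with meromorphic coefficients, so that $\Sigma_+=\Sigma_-$. Both cases are excluded.
\end{proof}

\subsection{The scalar spectral measure}

For measure coefficients, the next assumption is equivalent to the one in \cite[Section~5]{EK17}. It is in force only where we say so.

\begin{hypothesis}\label{hyp}
The set $\Sigma_+$ is empty.
\end{hypothesis}

Assume Hypothesis~\ref{hyp} in this subsection, and let $\sigma$ be the set of non-zero poles of $m_+$. An \emph{entire Weyl solution} is a solution $\phi$ with real entire initial values and $\phi(0,x)=\E^{-x/2}$ that is non-trivial for all $z$ and a Weyl solution at $+\infty$ for non-real $z$. These solutions are given by
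\[
 \phi(z,0)=\Phi(z),\qquad \phi'(z,0)=z\Phi(z)m_+(z),
\]
where $\Phi$ is any real entire function with $\Phi(0)=1$ whose zeros are simple and form the set $\sigma$. The two initial values have no common zero, so interpolation provides a $\theta$ that completes $\phi$ to an entire fundamental system. With the Weyl solution $\psi=\theta+M\phi$ at $-\infty$ we get $\sM=\bigl(\begin{smallmatrix}M&1\\0&0\end{smallmatrix}\bigr)$. As in \cite{EK17}, the \emph{spectral measure} $\mu$ of $\phi$ is obtained from $M(z)/z$ by Stieltjes inversion.

Let $\cM$ be the set of non-negative Borel measures on $\R$ without mass at zero. For $\mu\in\cM$ and a real entire function $\Phi$ with $\int\Phi^2d\mu\le1$, put
\[
 g_\Phi(z)=1+z\int_\R\frac{\Phi(\lambda)^2}{\lambda-z}\,d\mu(\lambda),\qquad G_\Phi(z)=zg_\Phi(z).
\]
Then $G_\Phi$ is a Herglotz--Nevanlinna function with measure $\lambda^2\Phi(\lambda)^2d\mu(\lambda)$ and linear term $(1-\int\Phi^2d\mu)z$, and $g_\Phi(\I y)\to1$ as $y\downarrow0$. We call such a $\Phi$ \emph{adapted} to $\mu$ if $\Phi(0)=1$ and every zero $\kappa$ of $\Phi$ is real, simple and satisfies
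\begin{align}\label{eqnAd}
 \int_\R\frac{\Phi(\lambda)^2}{1-\lambda/\kappa}\,d\mu(\lambda)=1 .
\end{align}
Condition \eqref{eqnAd} says that $g_\Phi(\kappa+\I y)\to0$ as $y\downarrow0$.

\begin{proposition}\label{propAd}
For every entire Weyl solution $\phi$, the function $M(z)/z$ is locally positive at all real points, the spectral measure $\mu$ lies in $\cM$, the function $\Phi=\phi(\,\cdot\,,0)$ is adapted to $\mu$, and $g=g_\Phi$. Conversely, if $\Phi$ is adapted to $\mu\in\cM$, then there is a pair $(\omega,\dip)$ with an entire Weyl solution $\phi$ such that $\phi(\,\cdot\,,0)=\Phi$ and the spectral measure of $\phi$ is $\mu$.
\end{proposition}

\begin{proof}
From \eqref{eqnG} we get
\[
 \frac{M(z)}{z}=\frac{G(z)}{z^2\Phi(z)^2}-\frac{\theta(z,0)}{z\Phi(z)} .
\]
Off $\sigma\cup\{0\}$, this function is locally positive with $d\mu=(\lambda\Phi(\lambda))^{-2}d\rho_G$, where $\rho_G$ is the measure of $G$. At zero we apply \eqref{eqnDiv} to $G$ with $\ell=1$. The two poles cancel, so that $\mu(\{0\})=0$.

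At $\kappa\in\sigma$, let $\gamma_+>0$ and $\gamma\ge\gamma_+$ be the masses of $m_+$ and of $m_++m_-$. Then \eqref{eqnDiv} applies to $G$ with $\ell=1/\gamma$. Moreover, $W(\phi,\theta)=1$ gives $\theta(\kappa,0)=1/(\kappa\Phi'(\kappa)\gamma_+)$, where $\Phi'=d\Phi/dz$. Hence $M(z)/z$ is locally positive at $\kappa$, with
\begin{align}\label{eqnAtom}
 \mu(\{\kappa\})=\frac{1}{\kappa^2\Phi'(\kappa)^2}\biggl(\frac1{\gamma_+}-\frac1\gamma\biggr).
\end{align}
Since $\rho_G$ has no mass on $\sigma\cup\{0\}$, we have $d\rho_G=\lambda^2\Phi^2d\mu$. Together with \eqref{eqnHN} and $g(\I y)\to1$, this gives $\int\Phi^2d\mu\le1$ and $g=g_\Phi$. Finally, $G(\kappa+\I y)\to0$ is \eqref{eqnAd}.

Conversely, let $\Phi$ be adapted to $\mu$. The Herglotz--Nevanlinna function $-1/G_\Phi$ has mass one at zero. At a zero $\kappa$ of $\Phi$ we have $G_\Phi(\kappa+\I y)=O(y)$ by \eqref{eqnAd}, so $-1/G_\Phi$ has a mass $\gamma>0$ there. Define $\gamma_+(\kappa)\in(0,\gamma]$ by \eqref{eqnAtom} and set
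\[
 m_+(z)=-\frac1{2z}+\sum_{\Phi(\kappa)=0}\gamma_+(\kappa)K(\kappa,z),\qquad m_-=-\frac1{G_\Phi}-m_+ .
\]
Proposition~\ref{propEK} provides a pair $(\omega,\dip)$ with these functions. By the first part of the proof, its entire Weyl solution with $\phi(\,\cdot\,,0)=\Phi$ has spectral measure $\mu$.
\end{proof}

\section{Normalized solutions}\label{secN}

\subsection{Weights and canonical products}

A \emph{weight} is an even real entire function $p$ with $p(0)=1$ such that $0\le p'(t)\le Cp(t)^2$ for some constant $C$ and all $t\ge0$. Examples are $1$, the powers of $1+z^2$, and $\E^{z^2}$. Weights can grow arbitrarily fast.

\begin{lemma}\label{lemWeight}
For every locally bounded function $\chi$ on $\R$ there is a weight $p$ such that $\chi/p$ is bounded.
\end{lemma}

\begin{proof}
Choose an even, positive, continuous function $u$ that decays so fast that $tu(t)$ is bounded and integrable and $\chi/p_0$ is bounded, where $1/p_0(t)=\int_{|t|}^\infty su(s)\,ds$. Then $p_0'(t)=tu(t)p_0(t)^2$. Carleman's approximation theorem \cite[Chapter~IV]{Ga} gives an entire function $A$ with $|A-up_0^2|\le up_0^2/2$ on $\R$. After symmetrizing, $A$ is real and even. Set $p(z)=1+p_0(0)^{-1}\int_0^z sA(s)\,ds$. On $[0,\infty)$, the functions $p$ and $p'$ are comparable to $p_0$ and $p_0'$.
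\end{proof}

We now fix a weight $p$ and write $w(z)=zp(z)$. In this section, constants $C$ depend only on $p$. For real functions $\eta$ for which the integrals converge absolutely, set
\[
 \cC\eta(z)=\int_\R K(t,z)\frac{\eta(t)}{w(t)}\,dt,\qquad \cL\eta(z)=\int_\R\frac{z\,\eta(t)}{t(t-z)}\,dt,\qquad q_\eta=w\,\cC\eta-\cL\eta .
\]
If $t\eta(t)\ge0$, then $\cC\eta$ is a Herglotz--Nevanlinna function without linear term, and $\re\cC\eta(\I)=0$. Near a real point, both $w\,\cC\eta$ and $\cL\eta$ differ from the Cauchy integral of $\eta$ over a small interval by a real analytic function.

Let $S$ be a multiset of non-zero reals without finite accumulation points. Its counting function $n_S(t)$ is the number of its points in $(0,t]$ for $t\ge0$, and minus the number in $[t,0)$ for $t<0$. We write $S\in\cS_p$ if
\[
 \int_\R\frac{n_S(t)}{w(t)(1+t^2)}\,dt<\infty .
\]
In this case, the \emph{canonical product}
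\begin{align}\label{eqnPi}
 \Pi_S=\exp(-w\,\cC n_S)
\end{align}
extends to a real entire function with zeros $S$ and $\Pi_S(0)=1$. For $p=1$, the condition is $\sum_{\kappa\in S}\kappa^{-2}<\infty$, and $\Pi_S(z)=\prod_{\kappa\in S}(1-z/\kappa)\,\E^{z\arctan(1/\kappa)}$.

Let $\Xi$ be the set of measurable functions $\xi$ with
\[
 0\le\xi(t)\sgn t\le1,\qquad \|\xi\|:=\int_\R\frac{\xi(t)}{t(1+t^2)}\,dt<\infty,
\]
and let $\Gamma$ be the set of all $z$ with $|z|\ge1$ and $|\re z|\le\im z$.

\begin{lemma}\label{lemq}
For $\xi\in\Xi$, the function $q_\xi$ is real entire with $q_\xi(0)=0$. On each compact set, $q_\xi/(1+\|\xi\|)$ is bounded independently of $\xi$. Moreover,
\begin{align}
 \label{eqnqreal} -C(1+\|\xi\|)|w(\lambda)|\le q_\xi(\lambda)&\le C|w(\lambda)|, & \lambda&\in\R,\\
 \label{eqnCsec} |\cC\xi(z)|&\le C(1+\|\xi\|), & z&\in\Gamma .
\end{align}
\end{lemma}

\begin{proof}
We have
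\begin{align}\label{eqnqint}
 q_\xi(z)=z\int_\R\biggl(\frac{p(z)-p(t)}{p(t)(t-z)}-\frac{t\,p(z)}{p(t)(1+t^2)}\biggr)\frac{\xi(t)}{t}\,dt .
\end{align}
The bracket is entire in $z$ and is $O(1/(1+|t|))$, locally uniformly in $z$. This proves the first two claims.

The function $r=1/p$ is bounded and Lipschitz on $\R$, so $\Delta(t,\lambda)=(r(t)-r(\lambda))/(t-\lambda)$ satisfies $|\Delta(t,\lambda)|\le C/(1+|t-\lambda|)$. For real $\lambda$, formula \eqref{eqnqint} reads
\[
 q_\xi(\lambda)=w(\lambda)\int_\R\Delta(t,\lambda)\frac{\xi(t)}{t}\,dt-w(\lambda)\int_\R\frac{r(t)\xi(t)}{1+t^2}\,dt .
\]
The last integral is bounded, and by the Cauchy--Schwarz inequality so is the part of the first one over $|t|>1$. For $|t|\le1$ we have $|\Delta(t,\lambda)-\Delta(0,\lambda)|\le C|t|$; this follows from the smoothness of $r$ if $|\lambda|\le2$, and by differentiation in $t$ otherwise. Thus
\[
 \biggl|q_\xi(\lambda)-w(\lambda)\Delta(0,\lambda)\int_{-1}^1\frac{\xi(t)}{t}\,dt\biggr|\le C|w(\lambda)| .
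\]
Since $w(\lambda)\Delta(0,\lambda)=1-p(\lambda)$ lies in $[-C|w(\lambda)|,0]$, we obtain \eqref{eqnqreal}. Finally, \eqref{eqnCsec} follows from $(1+t^2)|K(t,z)|\le\sqrt2\,(1+|t|)$ on $\Gamma$.
\end{proof}

We also need canonical products that concentrate at the origin.

\begin{lemma}\label{lemDamp}
For each $N\in\N$ there is a set $S_N\in\cS_p$ such that
\begin{align}
 \label{eqnDamp} |\Pi_{S_N}(\lambda)|&\le C\exp\bigl(-N|\lambda|^{1/2}|w(\lambda)|\bigr), & \lambda&\in\R,\\
 \label{eqnDampSec} \bigl|\cC n_{S_N}(z)-\sqrt2\,\pi N\I(-\I z)^{1/2}\bigr|&\le CN, & z&\in\Gamma .
\end{align}
\end{lemma}

\begin{proof}
Let $\nu(t)=N|t|^{1/2}w(t)$ and let $S_N$ consist of all $t\ne0$ with $\nu(t)\in\Z$. Then $S_N\in\cS_p$, and $\xi=\nu-n_{S_N}$ lies in $\Xi$ with $\|\xi\|\le CN$. Comparing representations \eqref{eqnHN} gives $\cC\nu(z)=\sqrt2\,\pi N\I(-\I z)^{1/2}$, so \eqref{eqnDampSec} follows from \eqref{eqnCsec}.

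By symmetry it suffices to prove \eqref{eqnDamp} for positive $\lambda\notin S_N$. From the identity $\log\Pi_{S_N}=-w\,\cC\nu+q_\xi+\cL\xi$ we get
\[
 \log|\Pi_{S_N}(\lambda)|=-\pi\nu(\lambda)+q_\xi(\lambda)+\mathrm{p.v.}\!\int_\R\frac{\lambda\,\xi(t)}{t(t-\lambda)}\,dt ,
\]
where $q_\xi(\lambda)\le C+\nu(\lambda)$ by \eqref{eqnqreal}. The condition on $p'$ gives $t\nu'(t)\le C(1+\nu(t))^2$ for $t>0$. Put $\delta=c\lambda/(1+\nu(\lambda))^2$, where $c\le1/2$ is small and depends only on $p$. Then $1+\nu\le2(1+\nu(\lambda))$ and $\delta\nu'\le C$ on $[\lambda-\delta,\lambda+\delta]$.

The integrand above is non-positive for $t<\lambda-\delta$, and the range $t>\lambda+\delta$ contributes at most $\log(1+\lambda/\delta)$. As $n_{S_N}$ is non-decreasing, the remaining range contributes at most
\[
 \int_0^\delta\frac{\nu(\lambda+s)-\nu(\lambda-s)}{s}\,ds\le C .
\]
Altogether, $|\Pi_{S_N}(\lambda)|\le C(1+\nu(\lambda))^2\E^{-(\pi-1)\nu(\lambda)}$, which implies \eqref{eqnDamp}.
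\end{proof}

\subsection{The normalization}

Let $\mu\in\cM$ and let $\Phi$ be a real entire function with only real zeros, $\Phi(0)>0$ and $\int\Phi^2d\mu\le1$. The exponential representation of $G_\Phi$ gives
\[
 \log g_\Phi(z)=\log|g_\Phi(\I)|+\int_\R K(t,z)\xi(t)\,dt
\]
with $0\le\xi(t)\sgn t\le1$. Take real parts at $z=\I y$ and let $y\downarrow0$. By monotone convergence, $\xi\in\Xi$ and
\begin{align}\label{eqnxi}
 \log g_\Phi=\cL\xi,\qquad \|\xi\|=-\log|g_\Phi(\I)| .
\end{align}
We set $L_\Phi=\log g_\Phi-2\log\Phi$ on $\C_+$. If $\Phi=\phi(\,\cdot\,,0)$ for an entire Weyl solution with spectral measure $\mu$, then $L_\Phi(z)=\log(\psi(z,0)/\phi(z,0))$, and $\xi$ does not depend on the choice of $\phi$.

\begin{definition}
An entire Weyl solution $\phi$, or an adapted function $\Phi$, is \emph{normalized} with respect to $p$ if $L_\Phi=wF$ for a Herglotz--Nevanlinna function $F$ without linear term and with $\re F(\I)=0$.
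\end{definition}

Let $\cP_p$ be the set of all pairs $(\omega,\dip)$ that satisfy Hypothesis~\ref{hyp} with $\sigma\in\cS_p$. This imposes nothing on the left semi-axis. For $p(z)=(1+z^2)^{m-1}$ the condition is $\sum_{\kappa\in\sigma}\kappa^{-2m}<\infty$.

\begin{lemma}\label{lemNorm}
A pair satisfying Hypothesis~\ref{hyp} has a normalized entire Weyl solution if and only if it belongs to $\cP_p$. This solution is unique, and
\begin{align}\label{eqnNorm}
 \Phi=\Pi_\sigma\,\E^{-q_\xi/2},\qquad F=\cC(2n_\sigma+\xi).
\end{align}
\end{lemma}

\begin{proof}
Let $\phi$ be normalized. Away from zero, the measure of $F=L_\Phi/w$ is absolutely continuous with density $(2n_\sigma+\xi)/w$. It has no mass at zero, because $L_\Phi(\I y)\to0$. Hence $\sigma\in\cS_p$ and \eqref{eqnNorm} holds. Conversely, if $\sigma\in\cS_p$, then \eqref{eqnNorm} defines a normalized entire Weyl solution.
\end{proof}

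\section{A comparison principle}\label{secC}

We call an analytic function $h$ on $\C_+$ \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(a)] There are a real meromorphic function $b$ on $\C$ and a Herglotz--Nevanlinna function $H$, with $H(\I y)/(\I y)\to1$ as $y\downarrow0$, such that
\begin{align}\label{eqnSinh}
 2\sinh\frac{h(z)}{2}=\frac{b(z)}{H(z)},\qquad z\in\C_+ .
\end{align}
\item[(b)] As $y\downarrow0$, the values $h(\I y)$ converge to a number $h_0\ge0$.
\item[(c)] Near each real pole of $b$, the function $\im h$ is bounded. Moreover, for some odd integer $j_0$, its boundary values are at least $\pi j_0$ immediately to the left of the pole and at most $\pi j_0$ immediately to the right, almost everywhere.
\end{enumerate}
By (a) and (b), the function $b$ is analytic at the origin and vanishes there. The point of \eqref{eqnSinh} is that it controls $\re h$ wherever $\im h$ changes sign from negative to positive.

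\begin{lemma}\label{lemSign}
Let $h$ be admissible with $b\not\equiv0$. Then $\im h$ is bounded on bounded subsets of $\C_+$, and there is a real meromorphic Herglotz--Nevanlinna function $Y\not\equiv0$ with the following properties:
\begin{enumerate}
\item $Y(t)\im h(t+\I0)\le0$ for almost all $t\in\R$.
\item At each pole $t_0$ of $Y$, the limit of $h(t_0+\I y)$ as $y\downarrow0$ exists in $(-\infty,0]$.
\item $Y(t)b(t)\ge0$ for real $t\neq0$ near the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0\in\R$ be a point where $b$ is analytic, and let $s\in\{-1,1\}$ be the sign of $b$ immediately to its right. For small $\alpha$ and $r$ we have $|\arg(sb)|<\pi/2$ in the sector
\[
 V=\{z : 0<\arg(z-t_0)<\alpha,\ |z-t_0|<r\} .
\]
As $0\le\arg H\le\pi$, the function $b/H$ omits the ray $\I s[0,\infty)$ on $V$. By \eqref{eqnSinh}, $\im h$ therefore omits $\pi s+4\pi\Z$ on $V$. Hence there is a unique integer $j_+\equiv-s\pmod 4$ with
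\begin{align}\label{eqnStrip}
 |\im h(z)-\pi j_+|<2\pi,\qquad z\in V .
\end{align}
Taking imaginary parts in \eqref{eqnSinh} shows that the boundary values satisfy $s\sin(\im h/2)\le0$. Thus
\begin{align}\label{eqnBV}
 |\im h(t+\I0)-\pi j_+|\le\pi
\end{align}
almost everywhere on $(t_0,t_0+r)$. In the same way we obtain an odd integer $j_-$ on the left of $t_0$. If $b(t_0)\ne0$, the argument applies to a whole half-disc and $j_-=j_+$. This defines a function $j$ with odd integer values, constant between consecutive real zeros or poles of $b$, such that $j(t)\im h(t+\I0)\ge0$ almost everywhere.

Suppose that $b(t_0)=0$, and let $\gamma\ge0$ be the mass of $-1/H$ at $t_0$. Then $b/H\to\gamma b'(t_0)$ as $z\to t_0$ with $\alpha/2\le\arg(z-t_0)\le\pi-\alpha/2$. Since $\sinh$ is a covering map over a small disc around any real number, $h$ converges in this sector to a number $x_0+2\pi\I l$ with $x_0\in\R$, $l\in\Z$ and
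\[
 2(-1)^l\sinh(x_0/2)=\gamma b'(t_0).
\]
In particular, $\im h$ is bounded near $t_0$, and $|2l-j_\pm|=1$ by \eqref{eqnStrip}. If $j_-<0<j_+$, then $l=0$ and $j_+=1$. This forces $s=-1$, so $b'(t_0)\le0$ and $x_0\le0$. At the origin we have $l=0$ by (b), so that $j=-\sgn b$ nearby. At a pole of $b$, property (c) and \eqref{eqnBV} give $j_-\ge j_0\ge j_+$.

Now set
\[
 Y(z)=\exp\int_{\{j>0\}}K(t,z)\,dt .
\]
This is a real meromorphic Herglotz--Nevanlinna function with the sign of $-j$ on $\R$. Its poles are the points with $j_-<0<j_+$, and so it has the required properties.
\end{proof}

\begin{proposition}\label{propComp}
Let $h$ be admissible. Let $q$ be a real entire function with $q\le0$ on $\R$ and $q(0)=-h_0$, and suppose that $q\equiv0$ if $h_0=0$. Assume that $h+q=-wf$, where $f$ is analytic on $\C_+$ and
\[
 f(z)=\varepsilon z+o\biggl(\frac{|z|^2}{\im z}\biggr),\qquad |z|\to\infty,
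\]
for some $\varepsilon\ge0$. Then $f(z)/z$ takes no negative real value on $\C_+$.
\end{proposition}

\begin{proof}
If $b\equiv0$, then $h$, $q$ and $f$ vanish identically. Otherwise, take $Y$ from Lemma~\ref{lemSign}. We will show that $X=Yf/z$ has non-negative imaginary part.

We first check that $Z=-Y(h+q)=zwX$ is locally positive at every $t_0\in\R$. Since $\im h$ is bounded near $t_0$, we have
\[
 h(z)+q(z)=\int_I\frac{v(t)}{t-z}\,dt+A(z),\qquad v(t)=\frac1\pi\im h(t+\I0),
\]
with a small interval $I$ around $t_0$ and a real analytic function $A$. If $Y$ is analytic at $t_0$, the claim follows from $-Yv\ge0$. If $t_0$ is a pole of $Y$, then $(t-t_0)v(t)\ge0$ on $I$, and $(h+q)(t_0+\I y)$ tends to some $c\le0$. Monotone convergence applied to the real part shows that $v(t)/(t-t_0)$ is integrable on $I$. Hence $h+q=c+(z-t_0)Z_1$ with $Z_1$ locally positive at $t_0$, and $Z=-cY+(t_0-z)YZ_1$ is locally positive as well.

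It follows that $X$ is locally positive at every $t_0\ne0$. By \eqref{eqnDiv}, the same holds at the origin once we know that $Z(\I y)/(\I y)$ has a limit $\ell\le0$. If $h_0>0$, then $b'(0)>0$, so $Y(0)=0$ by Lemma~\ref{lemSign}~(iii). As $(h+q)(\I y)\to0$, we get $\ell=0$. If $h_0=0$, then \eqref{eqnSinh} gives $b(z)=O(z^2)$ and
\[
 \frac{Z(z)}{z}=-\frac{Y(z)b(z)}{z^2}(1+o(1)),\qquad z=\I y,\quad y\downarrow0 .
\]
The function $Yb$ vanishes at the origin and is non-negative nearby. Its zero therefore has order at least two, and again $\ell\le0$.

The subharmonic function $u=\max(0,-\im X)$ thus tends to zero at every real point. Since $\im(\varepsilon Y)\ge0$, we have $u\le|Y|\,|f/z-\varepsilon|$, and so
\[
 u(r\E^{\I\vartheta})\sin\vartheta\le o(1)\,|Y(r\E^{\I\vartheta})|,\qquad r\to\infty .
\]
The second estimate in \eqref{eqnHNest} now yields
\[
 \liminf_{r\to\infty}\frac1r\int_0^\pi u(r\E^{\I\vartheta})\sin\vartheta\,d\vartheta=0 .
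\]
Majorizing $u$ by its Poisson integral over large half-discs (the Phragm\'en--Lindel\"of principle), we conclude that $u\equiv0$.

Finally, suppose that $f(z_0)/z_0<0$. Then $\im X(z_0)\ge0$ forces $\im Y(z_0)=\im X(z_0)=0$. So $X$ and $Y$ are constant, and $f/z\equiv\varepsilon\ge0$, a contradiction.
\end{proof}

The first application compares a normalized function with any canonical product that is small in $L^2(\R;\mu)$.

\begin{corollary}\label{corBar}
For every $\varepsilon>0$ there is a $\delta>0$, depending only on $p$ and $\varepsilon$, with the following property. Let $\Phi$ be adapted to $\mu\in\cM$ and normalized, with $L_\Phi=wF$. If $S\in\cS_p$ and
\[
 \int_\R\Pi_S(\lambda)^2\,\E^{-\varepsilon\lambda w(\lambda)}d\mu(\lambda)\le\delta,
\]
then there is a $\xi\in\Xi$ with $\|\xi\|\le1$ such that
\[
 2\varepsilon+\frac{2\,\cC n_S(z)+\cC\xi(z)-F(z)}{z}
\]
takes no negative real value on $\C_+$.
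\end{corollary}

\begin{proof}
Let $\delta<1/2$ and set $\Pi=(2\delta)^{-1/2}\,\Pi_S\,\E^{-\varepsilon zw/2}$. Then $\int\Pi^2d\mu\le1/2$, so $\re g_\Pi(\I)\ge1/2$. By \eqref{eqnxi}, $\log g_\Pi=\cL\xi$ with $\|\xi\|\le\log2$. We claim that $h=L_\Phi-L_\Pi$ is admissible, with $h_0=-\log2\delta>0$.

Property (b) is clear, and \eqref{eqnSinh} holds with
\[
 H=\sqrt{G_\Phi}\sqrt{G_\Pi},\qquad b=G_\Phi\frac{\Pi}{\Phi}-G_\Pi\frac{\Phi}{\Pi} .
\]
The function $b$ is real meromorphic, because
\[
 \frac{b(z)\Phi(z)\Pi(z)}{z}=\Pi(z)^2-\Phi(z)^2+z\int_\R\frac{\Phi(\lambda)^2\Pi(z)^2-\Pi(\lambda)^2\Phi(z)^2}{\lambda-z}\,d\mu(\lambda)
\]
is real entire. Let $t_0$ be a zero of $\Phi\Pi$ at which $\Pi/\Phi$ does not vanish. Then $t_0$ is a simple zero of $\Phi$, and $G_\Phi(t_0+\I y)\to0$. Moreover, $G_\Pi(t_0+\I y)$ is $O(1/y)$, and it is $o(1/y)$ if $\Pi(t_0)=0$. In either case $b(t_0+\I y)=o(1/y)$, so $t_0$ is not a pole of $b$.

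Every pole of $b$ is thus a zero of $\Pi/\Phi$. At such a point, $\arg(\Pi/\Phi)$ equals $\pi d$ on the right, for some $d\in\Z$, and is at least $\pi(d+1)$ on the left. Since $|\im h-2\arg(\Pi/\Phi)|\le\pi$, property (c) holds with $j_0=2d+1$.

Now put $f=2\varepsilon z+2\,\cC n_S+\cC\xi-F$. Then $h+q=-wf$ with
\[
 q=\log2\delta-q_\xi-\varepsilon zw .
\]
By \eqref{eqnqreal}, $q(\lambda)\le\log2\delta+(2C-\varepsilon|\lambda|)|w(\lambda)|$. This is non-positive on $\R$ if $\delta$ is small in terms of $p$ and $\varepsilon$. In view of \eqref{eqnHNest}, Proposition~\ref{propComp} applies.
\end{proof}

\section{Inverse spectral theory}\label{secI}

\subsection{Uniqueness for arbitrary coefficients}

Consider two pairs $(\omega,\dip)$ and $(\tilde\omega,\tilde\dip)$, each with an entire fundamental system. We do not assume Hypothesis~\ref{hyp}. If $\sM=\tilde\sM$, then the same vectors $a_\pm$ give the Weyl solutions $\psi_\pm$ and $\tilde\psi_\pm$ of both problems. With the real entire matrix $\sP=\tilde\sU\sU^{-1}$, we define
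\begin{align}\label{eqnQ}
 Q_\pm(z)=\frac{\tilde\psi_\pm(z,0)}{\psi_\pm(z,0)}=\sP_{11}(z)\pm zm_\pm(z)\sP_{12}(z),\qquad z\in\C_+ .
\end{align}
These functions have no zeros, and $Q_\pm(\I y)\to1$ as $y\downarrow0$ because $\sP(0)$ is the identity.

\begin{theorem}\label{thmU}
Suppose that $\sM=\tilde\sM$ and that one of the following conditions holds:
\begin{enumerate}
\item The function $Q_+$ is of bounded type in $\C_+$.
\item One has $\log Q_+(z)=o(|z|^3/\im z)$ as $|z|\to\infty$, and
\[
 \liminf_{y\to\infty}\frac{|\im\log Q_+(\I y)|}{y}=0 .
\]
\item For some weight $p$ one has $\log(Q_+/Q_-)=wf$, where $f$ is analytic on $\C_+$ with $\re f(\I)=0$ and $f(z)=o(|z|^2/\im z)$ as $|z|\to\infty$.
\end{enumerate}
Then $\omega=\tilde\omega$, $\dip=\tilde\dip$, and the two fundamental systems coincide.
\end{theorem}

\begin{proof}
By \eqref{eqnG} and \eqref{eqnQ}, we have $Q_+Q_-=\tilde g/g$ and $Q_+-Q_-=-\sP_{12}/g$. Hence $h=\log(Q_+/Q_-)$ satisfies \eqref{eqnSinh} with $b=-z\sP_{12}$ and $H=\sqrt{G}\sqrt{\tilde G}$. As $b$ is entire, both $h$ and $-h$ are admissible with $h_0=0$.

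Suppose that $h=wf$ with $f$ analytic on $\C_+$ and $f(z)=o(|z|^2/\im z)$. Proposition~\ref{propComp}, applied to $h$ and to $-h$, shows that $f/z$ omits $\R\setminus\{0\}$. Since $f(\I y)/y\to0$ as $y\to\infty$, the open mapping theorem leaves two possibilities. Either $h\equiv0$, or one of the functions $\pm f/z$ maps $\C_+$ into $\C_+$. Under (iii) the latter is impossible, because $f(\I)/\I$ is real.

Under (ii) we take $p=1$. The identity $h=2\log Q_++\log G-\log\tilde G$ and \eqref{eqnHNest} show that $f=h/z$ has the required growth. If $\pm h/z^2$ mapped $\C_+$ into itself, then $|\im h(\I y)|/y$ would be positive and non-decreasing by \eqref{eqnHN}. This contradicts (ii), since $|\im h-2\im\log Q_+|\le\pi$.

Under (i), $\log|Q_+|$ is a difference of positive harmonic functions. So $\I\log Q_+$ is a difference of Herglotz--Nevanlinna functions, and (ii) follows from \eqref{eqnHNest}.

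In all cases, then, $h\equiv0$ and $\sP_{12}\equiv0$. Thus $\sP_{11}$ is a real entire function without zeros, and $\sP_{11}^2=\tilde G/G$. Its logarithm has bounded imaginary part, so $\sP_{11}=\sP_{22}=1$. It follows that $\tilde m_+-m_+=m_--\tilde m_-=\sP_{21}/z$. This function is real entire and therefore affine by \eqref{eqnHN}. Proposition~\ref{propEK} gives $(\omega,\dip)=(\tilde\omega,\tilde\dip)$. With the same cut for both problems we get $\sP_{21}\equiv0$, that is, $\sU=\tilde\sU$.
\end{proof}

\begin{corollary}\label{corMat}
Suppose that the entries of $\tilde\sU\sU^{-1}$ are of bounded type in $\C_+$. Then $\sM=\tilde\sM$ implies $(\omega,\dip)=(\tilde\omega,\tilde\dip)$. If $\Sigma_+$ and $\Sigma_-$ are non-empty and different, then so does $\Omega=\tilde\Omega$.
\end{corollary}

\begin{proof}
If $\sM=\tilde\sM$, then $Q_+$ is of bounded type by \eqref{eqnQ}. The second claim follows from Lemma~\ref{lemOmega}.
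\end{proof}

\begin{corollary}\label{corU}
Let two pairs satisfy Hypothesis~\ref{hyp}, and let $\phi$ and $\tilde\phi$ be entire Weyl solutions with the same spectral measure. Suppose that $Q_+=\tilde\phi(\,\cdot\,,0)/\phi(\,\cdot\,,0)$ satisfies {\rm(i)} or {\rm(ii)} of Theorem~\ref{thmU}, or that both solutions are normalized with respect to the same weight. Then $\omega=\tilde\omega$, $\dip=\tilde\dip$ and $\phi=\tilde\phi$.
\end{corollary}

\begin{proof}
By Proposition~\ref{propAd}, the function $(\tilde M-M)/z$ is real entire. Replacing $\tilde\theta$ with $\tilde\theta+(\tilde M-M)\tilde\phi$, we achieve $\sM=\tilde\sM$. Moreover, $\log(Q_+/Q_-)=L_\Phi-L_{\tilde\Phi}$. For normalized solutions, condition (iii) therefore holds with $f=F-\tilde F$.
\end{proof}

A translation moves any base point to the origin and multiplies both spectral measures by the same constant. Case (i) of Corollary~\ref{corU} thus contains \cite[Theorem~6.4]{EK17}.

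\subsection{Solution of the inverse problem}

We obtain existence by approximation with finitely supported measures.

\begin{lemma}\label{lemLim}
Let $\mu_k\in\cM$ converge vaguely to $\mu\in\cM$, let $\Phi_k$ be adapted to $\mu_k$, and suppose that $\Phi_k\to\Phi$ locally uniformly on $\C$. Then $\Phi$ is adapted to $\mu$, and $L_{\Phi_k}\to L_\Phi$ on $\C_+$.
\end{lemma}

\begin{proof}
We have $\Phi(0)=1$ and $\int\Phi^2d\mu\le1$, and the zeros of $\Phi$ are real by Hurwitz's theorem. All integrands in $g_{\Phi_k}$ and below are $\Phi_k^2$ times a function that is $O(1/|\lambda|)$ at infinity, uniformly in $k$. Their tails are uniformly small, so we may pass to the limit in the integrals. This gives $g_{\Phi_k}\to g_\Phi$, hence $L_{\Phi_k}\to L_\Phi$, and it gives \eqref{eqnAd} at each zero of $\Phi$.

Suppose that $\kappa$ is a multiple zero of $\Phi$. Then it is the limit of two distinct zeros $\kappa_k$ and $\kappa_k'$ of $\Phi_k$. By partial fractions and \eqref{eqnAd}, the integral of $\Phi_k^2/((1-\lambda/\kappa_k)(1-\lambda/\kappa_k'))$ with respect to $\mu_k$ equals one. In the limit,
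\begin{align}\label{eqnDouble}
 \int_\R\frac{\Phi(\lambda)^2}{(1-\lambda/\kappa)^2}\,d\mu(\lambda)=1 .
\end{align}
Together with \eqref{eqnAd}, this yields
\[
 \int_\R\Phi(\lambda)^2\biggl(\frac1{1-\lambda/\kappa}-1\biggr)^2d\mu(\lambda)=\int_\R\Phi^2d\mu-1\le0 .
\]
So $\Phi^2d\mu$ is a probability measure concentrated at the origin, which is impossible.
\end{proof}

\begin{lemma}\label{lemFin}
If $\mu\in\cM$ has finite support, then exactly one polynomial is adapted to $\mu$. There is also a normalized function adapted to $\mu$.
\end{lemma}

\begin{proof}
Uniqueness of the polynomial follows from Proposition~\ref{propAd} and Corollary~\ref{corU}. For $\mu=0$, the constant one is adapted and normalized. So let $\mu$ have atoms $\lambda_1,\dots,\lambda_d$ with $d\ge1$.

For $0\le n\le d$, let $P_n$ minimize $\int P^2d\mu$ among real polynomials of degree at most $n$ with $P(0)=1$, and let $e_n$ be the minimum. Then $e_d=0$, and $\int P_nR\,d\mu=e_nR(0)$ for all polynomials $R$ of degree at most $n$. If $e_0\le1$, then $P=1$ is adapted. Otherwise, choose $n$ with $e_{n-1}>1\ge e_n$ and $\tau\in[0,1)$ with $\tau e_{n-1}+(1-\tau)e_n=1$. The polynomial $P=\tau P_{n-1}+(1-\tau)P_n$ satisfies $\int P^2d\mu\le1$ by convexity, and $\int PR\,d\mu=R(0)$ whenever $\deg R<n$. Taking $R=P/(1-\lambda/\kappa)$ gives \eqref{eqnAd} at every complex zero $\kappa$ of $P$. As $g_P$ has no non-real zeros, $\kappa$ is real. At a multiple zero, $R=P/(1-\lambda/\kappa)^2$ would give \eqref{eqnDouble}, which we have seen to be impossible. Thus $P$ is adapted.

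For $x\in\R^d$, let $\mu_x$ have mass $\E^{x_i}\mu(\{\lambda_i\})$ at $\lambda_i$, and let $P^x$ be the polynomial adapted to $\mu_x$. Put $c=\min_i|\lambda_i|$. Since $g_{P^x}$ is positive on $(-c,c)$, the polynomial $P^x$ has no zeros there. The family of all $P^x$ is therefore relatively compact. By Lemma~\ref{lemLim} and uniqueness, $P^x$ and $L_{P^x}$ depend continuously on $x$.

We have $L_{P^x}=\cL\eta_x$ with $\eta_x=2n_{S_x}+\xi_x$, where $S_x$ is the zero set of $P^x$ and $\xi_x$ comes from \eqref{eqnxi}. The function $\eta_x$ vanishes on $(-c,c)$, is bounded by $2d+1$, and is determined by $\cL\eta_x$. Hence $x\mapsto\eta_x$ is weak-$*$ continuous. By \eqref{eqnqint}, the map
\[
 x\mapsto\bigl(-q_{\eta_x}(\lambda_1),\dots,-q_{\eta_x}(\lambda_d)\bigr)
\]
is bounded and continuous on $\R^d$. Brouwer's theorem gives a fixed point $x$. The function $\Phi=P^x\exp(-q_{\eta_x}/2)$ is adapted to $\exp(q_{\eta_x})\mu_x=\mu$, and $L_\Phi=w\,\cC\eta_x$.
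\end{proof}

\begin{theorem}\label{thmB}
Let $p$ be a weight. The map that sends a pair $(\omega,\dip)\in\cP_p$ to the spectral measure of its normalized entire Weyl solution is injective from $\cP_p$ into $\cM$. For $\mu\in\cM$, the following are equivalent:
\begin{enumerate}
\item The measure $\mu$ lies in the range of this map.
\item There is an $S\in\cS_p$ with $\Pi_S\in L^2(\R;\mu)$.
\item For every $\varepsilon>0$ there is an $S(\varepsilon)\in\cS_p$ with
\[
 \int_\R\Pi_{S(\varepsilon)}(\lambda)^2\,\E^{-\varepsilon\lambda^2p(\lambda)}d\mu(\lambda)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The map is well defined by Lemma~\ref{lemNorm} and injective by Corollary~\ref{corU}. If (i) holds, then $\Pi_\sigma^2\le\Phi^2\E^{C|w|}$ on $\R$ by \eqref{eqnNorm} and \eqref{eqnqreal}. In view of \eqref{eqnDamp}, condition (ii) holds with the multiset union $S=\sigma\cup S_1$. It is clear that (ii) implies (iii).

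Assume (iii). For $N\in\N$ and $1/\varepsilon\in\N$, set
\[
 \chi_{\varepsilon,N}(\lambda)=\Pi_{S(\varepsilon)}(\lambda)^2\,\Pi_{S_N}(\lambda)^2\,\E^{-\varepsilon\lambda w(\lambda)} .
\]
Since $\mu(\{0\})=0$, estimate \eqref{eqnDamp} and dominated convergence give $\int\chi_{\varepsilon,N}\,d\mu\to0$ as $N\to\infty$. Discretizing $\mu|_{[-k,k]}$ finely enough, we find finitely supported $\mu_k\in\cM$ that converge vaguely to $\mu$ and satisfy $\int\chi_{\varepsilon,N}\,d\mu_k\to\int\chi_{\varepsilon,N}\,d\mu$ for each of these countably many functions. By Lemma~\ref{lemFin}, there is a normalized $\Phi_k$ adapted to $\mu_k$. As in \eqref{eqnNorm}, write
\[
 \Phi_k=\Pi_{\sigma_k}\E^{-q_{\xi_k}/2},\qquad F_k=\cC(2n_{\sigma_k}+\xi_k).
\]
Corollary~\ref{corBar} now gives the following. For each $\varepsilon$, all large $N$, and all $k$ large in terms of $\varepsilon$ and $N$, there is a $\xi\in\Xi$ with $\|\xi\|\le1$ such that
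\begin{align}\label{eqnOmit}
 2\varepsilon+\frac{2\,\cC n_{S(\varepsilon)}(z)+2\,\cC n_{S_N}(z)+\cC\xi(z)-F_k(z)}{z}\notin(-\infty,0),\qquad z\in\C_+ .
\end{align}

We first use \eqref{eqnOmit} to obtain compactness. Its left-hand side is real at $z=\I$. Taking $\varepsilon=1$ and one large $N$, we see that
\[
 \im F_k(\I)=\int_\R\frac{2n_{\sigma_k}(t)+\xi_k(t)}{w(t)(1+t^2)}\,dt
\]
is bounded in $k$. Hence $\|\xi_k\|$ is bounded, and so is the number of points of $\sigma_k$ in any fixed compact set. As $1/w$ is not integrable at zero, the sets $\sigma_k$ also stay away from the origin.

On a disc $|z|\le R$, the points of $\sigma_k$ in $[-2R,2R]$ contribute boundedly many factors $(1-z/\kappa)\exp(-q_{n_{\{\kappa\}}})$ to $\Pi_{\sigma_k}$. These factors and $\exp(-q_{\xi_k}/2)$ are uniformly bounded there by Lemma~\ref{lemq}. By \eqref{eqnPi}, the logarithm of the remaining factor is bounded by a multiple of $\im F_k(\I)$. So the functions $\Phi_k$ are locally uniformly bounded. Along a subsequence, $\Phi_k\to\Phi$ on $\C$ and $F_k\to F$ on $\C_+$, locally uniformly. By Lemma~\ref{lemLim}, $\Phi$ is adapted to $\mu$ and $L_\Phi=wF$. Here $F$ is a Herglotz--Nevanlinna function with $\re F(\I)=0$.

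It remains to show that $F$ has no linear term. Suppose that this term is $az$ with $a>0$, and fix $\varepsilon<a/8$. For large $N$, put $R=(8\sqrt2\,\pi N/a)^2$ and consider the arc $z=\I R\,\E^{\I\vartheta}$, $|\vartheta|\le\pi/4$. By \eqref{eqnHNest}, \eqref{eqnCsec} and \eqref{eqnDampSec}, we have
\[
 \frac{F(z)}{z}\to a,\qquad\frac{2\,\cC n_{S(\varepsilon)}(z)+\cC\xi(z)}{z}\to0,\qquad\frac{2\,\cC n_{S_N}(z)}{z}\to\frac a4\,\E^{-\I\vartheta/2}
\]
as $N\to\infty$, uniformly in $\vartheta$ and in $\|\xi\|\le1$. Choose first $N$ and then $k$ so large that \eqref{eqnOmit} holds and that, on the arc, its left-hand side is within $a/20$ of
\[
 2\varepsilon-a+\frac a4\,\E^{-\I\vartheta/2} .
\]
Its real part is then negative on the whole arc, while its imaginary part has opposite signs at the two ends. It therefore takes a negative real value, contradicting \eqref{eqnOmit}.

Thus $\Phi$ is normalized, and (i) follows from Proposition~\ref{propAd} and Lemma~\ref{lemNorm}.
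\end{proof}

\begin{corollary}
Any two pairs that satisfy Hypothesis~\ref{hyp} belong to a common class $\cP_p$. The range in Theorem~\ref{thmB} contains every $\mu\in\cM$ with $\log^+\mu([-r,r])=o(r^2p(r))$. In particular, a non-negative Borel measure is the spectral measure of some entire Weyl solution if and only if it has no mass at the origin.
\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{lemWeight} to $|n_\sigma|+|n_{\tilde\sigma}|$. For the second, an integration by parts shows that (iii) holds with $S(\varepsilon)$ empty. The last claim follows from this, Lemma~\ref{lemWeight} and Proposition~\ref{propAd}.
\end{proof}

We close with two examples that show the limits of the uniqueness results. Both use that a pair has at most one entire Weyl solution for which $\Phi$ is a polynomial. Polynomials adapted to different measures therefore belong to different pairs.

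\begin{remark}
Neither part of condition (ii) in Theorem~\ref{thmU} can be relaxed to the corresponding $O$-estimate. Let $\mu\in\cM$ be non-zero with finite support, and let $A(z)=z$ or $A(z)=z^2$. If $P$ and $\tilde P$ are the polynomials adapted to $\mu$ and to $\E^{2A}\mu$, then $P$ and $\E^A\tilde P$ are both adapted to $\mu$ and belong to different pairs. Here $\log Q_+(z)=A(z)+O(\log|z|)$. For $A(z)=z$ only the second part of (ii) fails, and for $A(z)=z^2$ only the first.
\end{remark}

\begin{remark}
The assumption on $\Sigma_\pm$ in Corollary~\ref{corMat} cannot simply be dropped. Take different measures $\mu$, $\tilde\mu\in\cM$ with the same finite support. Their adapted polynomials belong to different pairs and can be completed to polynomial matrices $\sU$ and $\tilde\sU$. Using triangular factors and interpolation, choose a real polynomial matrix $V$ of determinant one that is the identity at zero and equals $\operatorname{diag}(c_\lambda,1/c_\lambda)$ at each atom $\lambda$, where $c_\lambda^2=\mu(\{\lambda\})/\tilde\mu(\{\lambda\})$. By \eqref{eqnMat}, the fundamental systems given by $\sU V$ and $\tilde\sU$ have the same matrix spectral measure.
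\end{remark}

\begin{thebibliography}{99}

\bibitem{Be01}
C.\ Bennewitz, {\em A proof of the local Borg--Marchenko theorem}, Comm.\ Math.\ Phys.\ {\bf 218} (2001), 131--132.

\bibitem{dB}
L.\ de Branges, {\em Hilbert spaces of entire functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{BC}
A.\ Bressan and A.\ Constantin, {\em Global conservative solutions of the Camassa--Holm equation}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 183} (2007), 215--239.

\bibitem{E12}
J.\ Eckhardt, {\em Direct and inverse spectral theory of singular left-definite Sturm--Liouville operators}, J.\ Differential Equations {\bf 253} (2012), 604--634.

\bibitem{E17}
J.\ Eckhardt, {\em The inverse spectral transform for the conservative Camassa--Holm flow with decaying initial data}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 224} (2017), 21--52.

\bibitem{E19}
J.\ Eckhardt, {\em Unique solvability of a coupling problem for entire functions}, Constr.\ Approx.\ {\bf 49} (2019), 123--148.

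\bibitem{EK14}
J.\ Eckhardt and A.\ Kostenko, {\em An isospectral problem for global conservative multi-peakon solutions of the Camassa--Holm equation}, Comm.\ Math.\ Phys.\ {\bf 329} (2014), 893--918.

\bibitem{EK16}
J.\ Eckhardt and A.\ Kostenko, {\em The inverse spectral problem for indefinite strings}, Invent.\ Math.\ {\bf 204} (2016), 939--977.

\bibitem{EK17}
J.\ Eckhardt and A.\ Kostenko, {\em Quadratic operator pencils associated with the conservative Camassa--Holm flow}, Bull.\ Soc.\ Math.\ France {\bf 145} (2017), 47--95.

\bibitem{EK25}
J.\ Eckhardt and A.\ Kostenko, {\em The conservative Camassa--Holm flow with step-like irregular initial data}, Proc.\ Lond.\ Math.\ Soc.\ (3) {\bf 130} (2025), Paper No.\ e70050.

\bibitem{FPS}
G.\ Fucci, M.\ Piorkowski and J.\ Stanfill, {\em Complex analytic theory of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.

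\bibitem{Ga}
D.\ Gaier, {\em Lectures on complex approximation}, Birkh\"auser, Boston, 1987.

\bibitem{Ko75}
S.\ Kotani, {\em On a generalized Sturm--Liouville operator with a singular boundary}, J.\ Math.\ Kyoto Univ.\ {\bf 15} (1975), 423--454.

\bibitem{Ko13}
S.\ Kotani, {\em Krein's strings whose spectral functions are of polynomial growth}, arXiv:1304.6786.

\bibitem{KN}
M.\ G.\ Krein and A.\ A.\ Nudel'man, {\em The Markov moment problem and extremal problems}, Amer.\ Math.\ Soc., Providence, 1977.

\bibitem{LW}
M.\ Langer and H.\ Woracek, {\em Direct and inverse spectral theorems for a class of canonical systems with two singular endpoints}, arXiv:1510.02635.

\bibitem{PS}
M.\ Piorkowski and J.\ Stanfill, {\em Finer limit circle/limit point classification for Sturm--Liouville operators}, arXiv:2407.04847.

\bibitem{Re19}
C.\ Remling, {\em Toda maps, cocycles, and canonical systems}, J.\ Spectr.\ Theory {\bf 9} (2019), 1327--1365.

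\bibitem{ReP}
C.\ Remling, {\em Polynomial Toda maps are transfer matrices}, preprint.

\end{thebibliography}

\end{document}
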